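\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Ramsey numbers of linking matrices in spatial complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how large a complete graph must be for each of its spatial embeddings to contain an $n$-component link whose pairwise linking numbers are all odd. The answer is $n^{2}/\log n$ vertices. The same order holds for every prescribed linking matrix modulo a fixed power of two. Consequently every spatial $K_N$ contains $N^{\Theta(N)}$ different link types.
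\end{abstract}

\maketitle

\section{Introduction}

All embeddings in this paper are piecewise linear, and $\log$ is the natural logarithm. We write $K_N$ for the complete graph on $N$ vertices and $\Z_q$ for the integers modulo $q$. A {\it spatial embedding} of a graph is an embedding into $\mathbb R^{3}$. Once a spatial embedding is fixed, we identify each cycle with its image. Thus $n$ mutually disjoint oriented cycles $C_1,\dots,C_n$ form an oriented link, with {\it linking numbers} $\lk(C_i,C_j)$.

Conway and Gordon \cite{CG} and Sachs \cite{S} showed that every spatial $K_6$ contains two cycles with odd linking number. Larger graphs force more complicated links. They force nonsplittable links with many components \cite{FFNP}, large linking numbers \cite{F}, \cite{ST}, and nonsplittable links whose linking numbers are all even \cite{FD}; see \cite{N} for a survey. The following two results control all pairs of components at once.

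\begin{Theorem}\label{known}
Let $n$ and $\alpha$ be positive integers, and let $N$ be sufficiently large.
\begin{enumerate}
\item {\rm (Flapan--Mellor--Naimi \cite{FMN})} Every spatial $K_N$ contains an $n$-component link with $|\lk(C_i,C_j)|\ge\alpha$ for all $i\ne j$.
\item {\rm (Tuffley \cite{T})} The link can be chosen so that every $\lk(C_i,C_j)$ is a nonzero multiple of $\alpha$.
\end{enumerate}
\end{Theorem}

Two questions remain after these existence theorems. Which congruences can be imposed on the linking numbers, and how fast must $N$ grow with $n$? We know of no published bound which is polynomial in $n$, even in Theorem \ref{known} (1) with $\alpha=1$.

Let $n,q\ge2$. A {\it linking matrix modulo $q$} of size $n$ is a symmetric array $A=(a_{ij})_{1\le i\ne j\le n}$ with entries in $\Z_q$. Its {\it Ramsey number} $R_q(A)$ is the least $N$ such that every spatial $K_N$ contains mutually disjoint oriented cycles $C_1,\dots,C_n$ with
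\[
\lk(C_i,C_j)\equiv a_{ij}\pmod q\qquad(i\ne j).
\]
We put $R_q(A)=\infty$ if there is no such $N$. In this notation, the theorem of Conway--Gordon and Sachs gives $R_2(A)=6$ when $n=2$ and $a_{12}=1$. Our main result finds the order of growth for every matrix when $q$ is a power of two.

\begin{Theorem}\label{main}
Let $q\ge2$ be a power of two. There is a constant $c_q$ such that every linking matrix $A$ modulo $q$, of any size $n\ge2$, satisfies the following.
\begin{enumerate}
\item $R_q(A)\le c_q\,n^{2}/\log n$.
\item $R_q(A)\ge n(n-1)/(4\log_2 n)$.
\end{enumerate}
\end{Theorem}

We prove (1) in Section 3 and (2) in Section 4. Powers of two are the only moduli for which all matrices can be prescribed, as we also show in Section 4.

\begin{Proposition}\label{odd}
If some odd divisor of $q$ does not divide every entry of $A$, then $R_q(A)=\infty$.
\end{Proposition}

Taking all entries equal to $q/2$, first with $q=2$ and then with $q\ge2\alpha$, we obtain the following.

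\begin{Corollary}\label{complete}
\begin{enumerate}
\item The least $N$ such that every spatial $K_N$ contains $n$ disjoint cycles with pairwise odd linking numbers is $\Theta(n^{2}/\log n)$.
\item For fixed $\alpha$, Theorem \ref{known} (1) holds with $N=O(n^{2}/\log n)$.
\end{enumerate}
\end{Corollary}

In particular, $O(n^2/\log n)$ vertices force an $n$-component link all of whose $2$-component sublinks are nonsplittable. For $n=3$, this is the complete linking studied in \cite{HNTY}.

A second consequence concerns the variety of links in a single embedding. A union of disjoint cycles is determined by a permutation of the vertices, so a spatial $K_N$ contains at most $N!$ links. No embedding can have much fewer link types on a logarithmic scale.

\begin{Corollary}\label{types}
There is a constant $c>0$ such that, for all large $N$, every spatial $K_N$ contains at least $N^{cN}$ pairwise inequivalent unoriented links with unordered components.
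\end{Corollary}

\begin{Remark}
The lower bound in Theorem \ref{main} applies to congruence conditions. We do not claim that Corollary \ref{complete} (2), which imposes only inequalities, is sharp. The constants have not been optimized.
\end{Remark}

The proof of the upper bound has two parts. In Section 2 we apply a Conway--Gordon type congruence to many overlapping subgraphs. It shows that the linking numbers modulo two cannot be approximated by a bilinear form of small rank, and hence that a random union of $4$-cycles is very unlikely to link the graph in any given way. In Section 3 we use this to choose the components one at a time, each of length $O(n/\log n)$.

\section{Linking numbers of random $4$-cycles}

The one fact about intrinsic linking that we need concerns the graph $K_{4,4}-e$, obtained from the complete bipartite graph $K_{4,4}$ by deleting an edge. It belongs to the Petersen family and has exactly nine pairs of disjoint cycles.

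\begin{Theorem}[Sachs \cite{S}; see also Taniyama--Yasuhara \cite{TY}]\label{sachs}
In every spatial embedding of $K_{4,4}-e$, the sum of the linking numbers of these nine pairs is odd.
\end{Theorem}

Consider a spatial complete graph with vertex set $W$, and let $Z(W)$ be its group of integral $1$-cycles. Fix a regular diagram. For oriented edges $e$ and $e'$, let $\ell(e,e')$ be the sum of the signs of the crossings at which $e$ passes over $e'$. This extends to a bilinear form $\ell$ on $Z(W)$. If $z,z'\in Z(W)$ have vertex-disjoint supports, then
\[
\ell(z,z')=\ell(z',z)=\lk(z,z').
\]
We regard a sequence $(x_1,\dots,x_k)$ of vertices also as the element of $Z(W)$ given by the closed walk $x_1\to\dots\to x_k\to x_1$, where a step from a vertex to itself counts as zero. Elements of $W^{4}$ are called {\it squares}. The {\it density} of a subset of $W^4$ is its size divided by $|W|^{4}$, and a {\it random square} is a uniformly distributed element of $W^4$.

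For the rest of this section $\ell$ is read modulo two, $n$ is larger than a suitable absolute constant, and
\begin{equation}\label{par}
n^{3/2}\le|W|\le n^{2},\qquad s=\lceil n^{1/50}\rceil,\qquad \eta=n^{-1/2}.
\end{equation}
Our goal is the following estimate.

\begin{Proposition}\label{anti}
Let $0\le j\le n$, and let $\Delta$ be the sum of $j$ independent random squares. For any function $g:W^{4}\to\Z_2$, the probability that
\[
\{Q'\in W^{4}\mid \ell(\Delta,Q')\ne g(Q')\}
\]
has density less than $\eta$ is at most $2^{n+2}(2/s)^{j}$.
\end{Proposition}

We use the auxiliary parameters
\[
r=ns,\qquad t=22rs^{3},\qquad \delta=\frac1{24ts^{3}}=\frac{1}{528ns^{7}},\qquad h=ns^{11}.
\]
The rank computation in the first lemma is modeled on de Caen's bound for tournament matrices \cite{dC}, as applied by Fulek and Kyn\v{c}l \cite{FK} to the $\Z_2$-genus of $K_{3,t}$.

\begin{Lemma}\label{rigid}
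Let $\beta$ be a bilinear form of rank at most $r$ on $Z(W)\otimes\Z_2$, and let $Y\subset W^{4}$ have density at least $1/s$. Call a square $Q'$ {\rm effective} if
\[
\{Q\in Y\mid \ell(Q,Q')\ne\beta(Q,Q')\}
\]
has density at least $\delta$. Then the effective squares have density at least $1/(12s^{3})$.
\end{Lemma}

\begin{proof}
Suppose not. Choose vertices $z,p,p',v_1,v_2,v_3,x_1,\dots,x_t$ independently and uniformly from $W$. For $1\le i\le t$ and $\nu\in\Z_3$ put
\[
P_{\nu i}=(z,p',v_\nu,x_i),\qquad P'_{\nu i}=(v_{\nu+1},p,v_{\nu+2},x_i).
\]
Call $i$ {\it admissible} if the three squares $P_{\nu i}$ lie in $Y$, none of the three squares $P'_{\nu i}$ is effective, and $z,p,v_1,v_2,v_3,x_i$ are distinct. Given $z,p',x_i$, the three events $P_{\nu i}\in Y$ are independent and equally likely. By Jensen's inequality they hold together with probability at least $s^{-3}$. Hence $i$ is admissible with probability at least $\frac34s^{-3}-15/|W|$.

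Call an ordered pair $(i,j)$ with $i\ne j$ {\it faulty} if $x_i=x_j$, or if for some $\nu$ we have
\[
P_{\nu i}\in Y,\qquad P'_{\nu j}\text{ is not effective},\qquad
\ell(P_{\nu i},P'_{\nu j})\ne\beta(P_{\nu i},P'_{\nu j}).
\]
Since $P_{\nu i}$ and $P'_{\nu j}$ are independent random squares, $(i,j)$ is faulty with probability at most $1/|W|+3\delta$. The expected number of admissible indices minus the expected number of faulty pairs is therefore at least
\[
t\left(\frac{3}{4s^{3}}-\frac{t+15}{|W|}-3\delta t\right)\ge\frac{t}{2s^{3}}=11r.
\]
Here we used $3\delta t=1/(8s^3)$ and $(t+15)/|W|=o(s^{-3})$. Fix an outcome attaining this bound and discard one index from each faulty pair. We obtain a set $I$ of at least $11r$ admissible indices which contains no faulty pair.

For $i,j\in I$ put
\[
\tau(i,j)=\sum_{\nu}\beta(P_{\nu i},P'_{\nu j}),\qquad \sigma(i,j)=\tau(i,j)+\tau(j,i).
\]
The matrix $\sigma$ is symmetric with zero diagonal, and its rank is at most $6r$. When $i\ne j$, we may replace $\beta$ by $\ell$ in the definition of $\tau(i,j)$.

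Let $i,j,k\in I$ be distinct. Take the complete bipartite graph with parts $\{z,v_1,v_2,v_3\}$ and $\{p,x_i,x_j,x_k\}$, and delete the edge $zp$. Three of its nine pairs of disjoint cycles are
\[
(z,x_i,v_\nu,x_j)\ \cup\ P'_{\nu k}\qquad(\nu\in\Z_3),
\]
and the others arise by permuting $i,j,k$ cyclically. Modulo two we have $(z,x_i,v_\nu,x_j)=P_{\nu i}+P_{\nu j}$, so the linking numbers of these three pairs add up to $\tau(i,k)+\tau(j,k)$. Theorem \ref{sachs} now gives
\[
\sigma(i,j)+\sigma(i,k)+\sigma(k,j)=1.
\]
Fix $k$ and view the left side as a matrix indexed by $i,j\in I\setminus\{k\}$. Its rank is at most $6r+2$. It has zeros on the diagonal and ones elsewhere, so it differs from the identity by a matrix of rank one, and its rank is at least $|I|-2$. Thus $11r\le6r+4$, a contradiction.
\end{proof}

For a sequence of squares $Q'_1,\dots,Q'_h$, define a homomorphism
\[
\Lambda:Z(W)\to\Z_2^{h},\qquad \Lambda(z)=\bigl(\ell(z,Q'_1),\dots,\ell(z,Q'_h)\bigr).
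\]
We say that the sequence is {\it separating} if, for every subspace $V\subset\Z_2^{h}$ of dimension at most $r$, the set $\{Q\in W^{4}\mid\Lambda(Q)\in V\}$ has density less than $1/s$. The next proof combines sample compression \cite{LW} with an exposure argument in the style of Kleitman and Winston \cite{KW}.

\begin{Lemma}\label{sep}
A sequence of $h$ independent random squares is separating with probability at least $3/4$.
\end{Lemma}

\begin{proof}
Suppose that $Y=\{Q\mid\Lambda(Q)\in V\}$ has density at least $1/s$, where $\dim V\le r$. Choose $Q_1,\dots,Q_d\in Y$ whose images form a basis of the span of $\Lambda(Y)$. Then $d\le r$, and there is a set $J$ of $d$ indices for which the matrix $G=(\ell(Q_i,Q'_j))_{i\le d,\,j\in J}$ is invertible. The form
\[
\beta(z,z')=\sum_{j\in J}\sum_{i\le d}\ell(z,Q'_j)\,(G^{-1})_{ji}\,\ell(Q_i,z')
\]
has rank at most $r$. Writing $\Lambda(Q)$ in the chosen basis shows that
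\begin{equation}\label{agree}
\ell(Q,Q'_j)=\beta(Q,Q'_j)\qquad(1\le j\le h)
\end{equation}
for every $Q\in Y$.

There are at most $(r+1)(|W|^{4}h)^{r}=\exp(O(ns\log n))$ possibilities for the data $(d,Q_1,\dots,Q_d,J)$. Fix one of them in advance, and condition on values of the $Q'_j$ $(j\in J)$ for which $G$ is invertible. This determines $\beta$. We bound the probability that the squares $Q$ satisfying (\ref{agree}) have density at least $1/s$.

Expose the remaining $h-d\ge h/2$ squares one at a time. Keep track of the set $Y'$ of squares $Q$ which satisfy the equations (\ref{agree}) exposed so far. Call a step successful if $Y'$ already has density less than $1/s$, or if the new square is effective for $Y'$. By Lemma \ref{rigid}, each step is successful with conditional probability at least $1/(12s^{3})$. The number of successes thus dominates a binomial variable of mean at least $ns^{8}/24$.

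If the final density is at least $1/s$, then every success has lowered the density by at least $\delta$. In that case there were at most $528ns^{7}$ successes, which is less than half of this mean. By Chernoff's inequality this has probability at most $\exp(-ns^{8}/192)$. The sum over all choices of the data tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
We first show that, for a fixed separating sequence and any $v\in\Z_2^{h}$,
\begin{equation}\label{atom}
\PP(\Lambda(\Delta)=v)\le(2/s)^{j}.
\end{equation}
Generate $\Delta$ by drawing $j$ consecutive groups of $s$ independent random squares and then selecting one square uniformly from each group. Call a drawn square {\it old} if its image under $\Lambda$ lies in the span of the images of the squares drawn before it, and {\it new} otherwise. Since $js\le r$, each square is old with conditional probability less than $1/s$. Let $o_i$ be the number of old squares in the $i$th group.

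The images of the new squares are linearly independent. A selection with sum $v$ is therefore determined once we know, for each group, either the old square selected there or the fact that a new one is selected. So at most $\prod_i(1+o_i)$ of the $s^{j}$ selections have sum $v$. Given the earlier groups, $1+o_i$ has expectation at most $2$. This proves (\ref{atom}).

Now let $\pi$ be the probability in the statement, and draw $Q'_1,\dots,Q'_h$ at random, independently of $\Delta$. Fix a value of $\Delta$ for which the event in the statement occurs. By Markov's inequality, with probability at least $1/2$ the vectors $\Lambda(\Delta)$ and $(g(Q'_i))_{i\le h}$ differ in at most $2\eta h$ places. By Lemma \ref{sep}, with probability at least $1/4$ the sequence is moreover separating. Hence there is one separating sequence for which the two vectors differ in at most $2\eta h$ places with probability at least $\pi/4$ over $\Delta$.

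Since $2\eta h=O(n^{0.72})$, at most $(h+1)^{2\eta h}\le2^{n}$ vectors are that close to a given one. Then (\ref{atom}) yields $\pi/4\le2^{n}(2/s)^{j}$.
\end{proof}

\section{Links with a prescribed linking matrix}

This section proves Theorem \ref{main} (1) and Corollary \ref{types}. Fix a power of two $q$ and put $\zeta=e^{2\pi\sqrt{-1}/q}$. Any linking matrix can be enlarged, so we may assume that $n$ is large in terms of $q$. All asymptotic estimates refer to $n\to\infty$ and are uniform in the embedding. Let $s$ and $\eta$ be as in (\ref{par}), and put
\[
m=\left\lceil\frac{240\,n\log q}{\log n}\right\rceil,\qquad L=(6q^{2}+2)m,\qquad N=6nL,\qquad \varepsilon=e^{-6\eta m}.
\]
Then $N=O(n^{2}/\log n)$. Since $\eta m$ has order $\sqrt n/\log n$ and $(3/s)^{m}\le n^{-m/60}\le q^{-4n}$, we have
\begin{equation}\label{small}
9qn\varepsilon<e^{-5\eta m},\qquad 8(2q^{2})^{n}(3/s)^{m}\le\varepsilon.
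\end{equation}

Fix a spatial $K_N$ together with a regular diagram. From now on $\ell$ is integer-valued. Let $W$ be a set of at least $N/2$ vertices, so that (\ref{par}) holds. We call a subset $U\subset W$ {\it large} if $|W\setminus U|\le4m$. For a large set $U$ we define two random sequences of distinct vertices of $U$.
\begin{itemize}
\item $C_U$ is a uniformly random sequence of length $3L$, regarded as an oriented cycle.
\item $\Delta_U$ is obtained by choosing an integer $j$ from the binomial distribution with parameters $m$ and $1-1/s$, and then a uniformly random sequence of length $4j$. We cut it into $j$ consecutive squares and regard it as their sum.
\end{itemize}
A {\it character} is a homomorphism $\chi$ from $Z(W)$ to the group of $q$th roots of unity. Its {\it weight} is the density of $\{Q\in W^{4}\mid\chi(Q)\ne1\}$.

\begin{Lemma}\label{fourier}
Let $\chi$ be a character and $U$ a large set. Then $\E\chi(\Delta_U)$ is real and nonnegative, and the following hold.
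\begin{enumerate}
\item If $\chi$ has weight less than $\eta$, then $\E\chi(\Delta_U)\ge e^{-5\eta m}$.
\item If $\chi$ has weight at least $\eta$, then $|\E\chi(C_U)|\le\varepsilon\,\E\chi(\Delta_U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $L(s+2)$ distinct vertices of $U$ uniformly at random, arranged in $L$ blocks $u_i,v_i,w_{i1},\dots,w_{is}$. Put
\[
b_i=\Bigl|\frac1s\sum_{l=1}^{s}\chi\bigl((u_i,w_{il},v_i)\bigr)\Bigr|,
\quad\text{so that}\quad
b_i^{2}=\frac1{s^{2}}\sum_{l,l'=1}^{s}\chi\bigl((u_i,w_{il},v_i,w_{il'})\bigr).
\]
The terms with $l=l'$ equal one and make up a fraction $1/s$ of the last sum. Expanding the product, we find
\begin{equation}\label{squares}
\E\chi(\Delta_U)=\E\prod_{i=1}^{m}b_i^{2}=\E\prod_{i=m+1}^{2m}b_i^{2}\ge0.
\end{equation}

Next select $w_i$ uniformly from $w_{i1},\dots,w_{is}$, independently for each $i$. The cycle $(u_1,w_1,v_1,\dots,u_L,w_L,v_L)$ is distributed as $C_U$. It is the sum of $(u_1,v_1,\dots,u_L,v_L)$ and the triangles $(u_i,w_i,v_i)$. Hence
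\begin{equation}\label{amgm}
|\E\chi(C_U)|\le\E\prod_{i=1}^{L}b_i\le
\frac12\,\E\left[\Bigl(\prod_{i=1}^{m}b_i^{2}+\prod_{i=m+1}^{2m}b_i^{2}\Bigr)\prod_{i=2m+1}^{L}b_i\right].
\end{equation}

Condition on the blocks before the $i$th. Among the squares formed by four distinct vertices of $U$ outside these blocks, let $\omega$ be the proportion with $\chi\ne1$. At most $4m+L(s+2)$ vertices of $W$ are excluded and $|W|\ge3nL$. So $\omega$ differs from the weight of $\chi$ by $O(s/n)=o(\eta)$. A $q$th root of unity other than $1$ has real part at most $1-8/q^{2}$, and $1-1/s\ge1/2$. The conditional expectation of $b_i^{2}$ therefore lies between $1-2\omega$ and $1-4\omega/q^{2}$.

In case (1) we have $\omega\le2\eta$, and (\ref{squares}) gives $\E\chi(\Delta_U)\ge(1-4\eta)^{m}\ge e^{-5\eta m}$.

In case (2) we have $\omega\ge\eta/2$, so the conditional expectation of $b_i$ is at most $(1-2\eta/q^{2})^{1/2}\le1-\eta/q^{2}$. Apply this in (\ref{amgm}) for $i=L,L-1,\dots,2m+1$. The claim follows from (\ref{squares}) and $(1-\eta/q^{2})^{L-2m}\le\varepsilon$.
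\end{proof}

Now let $C_1,\dots,C_k$, where $0\le k\le n$, be disjoint oriented cycles of length $3L$. From here on $W$ is the set of vertices which they do not use, so $|W|\ge N/2$. Define
\[
\varphi:Z(W)\to\Z_q^{k},\qquad \varphi(z)=\bigl(\lk(C_1,z),\dots,\lk(C_k,z)\bigr),
\]
and
\[
\Psi(C_1,\dots,C_k)=q^{k}\,\PP\bigl(\varphi(\Delta_W)=0\bigr).
\]
This quantity plays the role of the collision probability in the leftover hash lemma \cite{ILL}. When it is close to one, a random cycle realizes all linking vectors about equally often. The next lemma shows that it can be kept close to one while the linking vector of the new cycle is prescribed.

\begin{Lemma}\label{step}
Suppose that $k<n$ and $\Psi(C_1,\dots,C_k)\le1+9qk\varepsilon$. Then for every $a\in\Z_q^{k}$ there is an oriented cycle $C$ of length $3L$ in $W$ such that $\varphi(C)=a$ and
\[
\Psi(C_1,\dots,C_k,C)\le1+9q(k+1)\varepsilon.
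\]
\end{Lemma}

\begin{proof}
Write $\Psi=\Psi(C_1,\dots,C_k)$, and for $y\in\Z_q^{k}$ put $\chi_y(z)=\zeta^{y\cdot\varphi(z)}$.

{\it Step 1: equidistribution.} We have $\Psi=\sum_y\E\chi_y(\Delta_W)$. All terms are nonnegative, and the term $y=0$ equals one. By Lemma \ref{fourier} (1) and (\ref{small}), every $\chi_y$ with $y\ne0$ has weight at least $\eta$.

Let $U$ be large. Given its number of squares, $\Delta_U$ is distributed as $\Delta_W$ conditioned to avoid $W\setminus U$. That event has probability at least $1-16m^{2}/|W|=1-o(1)$. Since $\Psi=1+o(1)$, it follows that
\begin{equation}\label{two}
\sum_y\E\chi_y(\Delta_U)=q^{k}\,\PP\bigl(\varphi(\Delta_U)=0\bigr)\le2.
\end{equation}
Fourier inversion and Lemma \ref{fourier} (2) now give
\begin{equation}\label{equi}
\bigl|q^{k}\,\PP(\varphi(C_U)=a)-1\bigr|\le\sum_{y\ne0}|\E\chi_y(C_U)|\le2\varepsilon.
\end{equation}
In particular, there are cycles of length $3L$ in $W$ with $\varphi(C)=a$.

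{\it Step 2: one further linking number.} For a value $\Delta$ of $\Delta_W$ and $\theta\in\Z_q$, define a character by $\psi_{\Delta,\theta}(z)=\zeta^{\theta\ell(\Delta,z)}$. Call $\Delta$ {\it exceptional} if $\psi_{\Delta,\theta}\chi_y$ has weight less than $\eta$ for some $\theta\ne0$ and some $y$.

Suppose that $\Delta$ is not exceptional, $\theta\ne0$ and $U$ is large. With $\psi=\psi_{\Delta,\theta}$, Lemma \ref{fourier} (2) and (\ref{two}) give
\begin{align}
\bigl|q^{k}\,\E[\one_{\varphi(C_U)=a}\,\psi(C_U)]\bigr|
&\le\sum_y|\E(\psi\chi_y)(C_U)|
\le\varepsilon\sum_y\E(\psi\chi_y)(\Delta_U)\label{twist}\\
&=\varepsilon\,q^{k}\,\E[\one_{\varphi(\Delta_U)=0}\,\psi(\Delta_U)]
\le2\varepsilon.\nonumber
\end{align}

Suppose instead that $\Delta$ is exceptional. Raising a character to a power does not increase its weight. Since $q$ is a power of two, some multiple of $\theta$ equals $q/2$. Hence there is $y\in\Z_q^k$ such that $(-1)^{\ell(\Delta,Q')}=\chi_y(Q')$ outside a set of squares of density less than $\eta$. Outside this set, $\ell(\Delta,Q')$ agrees modulo two with the function $g_y$ which is $0$ where $\chi_y=1$ and is $1$ elsewhere.

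Given its number $j$ of squares, $\Delta_W$ consists of $j$ independent random squares conditioned to have no repeated vertex. That event has probability at least $1-8m^{2}/|W|\ge1/2$. Apply Proposition \ref{anti} to each of the at most $q^n$ functions $g_y$, and average over $j$. Since $\E(2/s)^{j}\le(3/s)^{m}$, we obtain from (\ref{small}) that
\begin{equation}\label{exc}
\PP(\Delta_W\text{ is exceptional})\le2q^{n}\,2^{n+2}(3/s)^{m}\le\varepsilon q^{-n}.
\end{equation}

{\it Step 3: averaging.} Let $C$ be distributed as $C_W$ conditioned on $\varphi(C_W)=a$. Let $\pi_j$ be the probability that two independent uniform subsets of $W$, of sizes $3L$ and $4j$, are disjoint. This probability is unchanged if either subset is fixed. For a value $\Delta$ of $\Delta_W$ with $j$ squares, put
\[
H(\Delta)=\frac1{\pi_j}\,\E_C\Bigl[\one_{C\cap\Delta=\emptyset}\sum_{\theta\in\Z_q}\psi_{\Delta,\theta}(C)\Bigr].
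\]
For disjoint $C$ and $\Delta$, the inner sum is $q$ if $\lk(C,\Delta)\equiv0\pmod q$, and is zero otherwise. For fixed $C$, multiplying the law of $\Delta_W$ by $\pi_j^{-1}\one_{C\cap\Delta=\emptyset}$ gives the law of the corresponding sequence in $W\setminus C$. Therefore
\begin{equation}\label{average}
\E_C\Psi(C_1,\dots,C_k,C)=q^{k}\,\E\bigl[\one_{\varphi(\Delta_W)=0}\,H(\Delta_W)\bigr].
\end{equation}

Now fix $\Delta$, and let $U$ be the large set obtained from $W$ by removing the vertices of $\Delta$. The cycle $C_W$ avoids $\Delta$ with probability $\pi_j$, and conditionally on this it is distributed as $C_U$. Hence
\[
H(\Delta)=\frac{\sum_{\theta}q^{k}\,\E[\one_{\varphi(C_U)=a}\,\psi_{\Delta,\theta}(C_U)]}{q^{k}\,\PP(\varphi(C_W)=a)}.
\]
If $\Delta$ is not exceptional, then (\ref{equi}) and (\ref{twist}) show that
\[
H(\Delta)\le\frac{1+2q\varepsilon}{1-2\varepsilon}\le1+4q\varepsilon.
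\]
For every $\Delta$, (\ref{equi}) alone shows that $H(\Delta)\le q(1+2\varepsilon)/(1-2\varepsilon)\le2q$. Substituting these bounds and (\ref{exc}) into (\ref{average}), and using $\Psi\le2$ and $k<n$, we get
\[
\E_C\Psi(C_1,\dots,C_k,C)\le(1+4q\varepsilon)\Psi+2q^{k+1}\varepsilon q^{-n}\le\Psi+9q\varepsilon.
\]
Any cycle $C$ for which the value does not exceed this average has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
For the empty family of cycles we have $\Psi=1$. Apply Lemma \ref{step} for $k=0,1,\dots,n-1$ in turn, with $a=(a_{1,k+1},\dots,a_{k,k+1})$. This produces $n$ disjoint oriented cycles of $K_N$ with linking matrix $A$ modulo $q$. Thus $R_q(A)\le N=O(n^{2}/\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
Given a large $N$, let $n$ be the largest integer with $c_2n^{2}/\log n\le N$. Then $n^{2}$ has order $N\log N$. Associate with a link the graph on its components in which two components are adjacent when their linking number is odd. The isomorphism class of this graph is an invariant of the unoriented, unordered link. By Theorem \ref{main} (1), every graph on $n$ vertices occurs in every spatial $K_N$. These graphs fall into at least $2^{n(n-1)/2}/n!=\exp(\Omega(N\log N))$ isomorphism classes.
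\end{proof}

\section{Crossing changes and lower bounds}

It remains to prove Theorem \ref{main} (2) and Proposition \ref{odd}. Fix a spatial $K_N$ and orient its edges. For an oriented cycle $C$ containing an edge $e$, let $C(e)=\pm1$ according as the two orientations of $e$ agree or not.

Given disjoint edges $e$ and $e'$, we can push a thin finger of $e$ close to $e'$ and make a crossing change of either sign there. So for any integers $t_{ee'}$, indexed by the unordered pairs of disjoint edges, there is a spatial embedding whose linking numbers are
\begin{equation}\label{change}
\lk'(C,C')=\lk(C,C')+\sum_{e\subset C,\ e'\subset C'}C(e)\,C'(e')\,t_{ee'}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We use the first moment method. Let $N=R_q(A)$, and note that $N\ge3n\ge6$. Choose the $t_{ee'}$ independently and uniformly from $\{0,\dots,q-1\}$. For fixed disjoint oriented cycles $C_1,\dots,C_n$, the sums in (\ref{change}) for different pairs of cycles involve disjoint nonempty sets of variables. These cycles therefore realize $A$ with probability $q^{-n(n-1)/2}$.

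An ordered family of disjoint oriented cycles can be recorded by listing its vertices at the start of a permutation and marking where each cycle ends. So there are at most $2^{N}N!\le N^{N}$ such families. Since $A$ is realized in every outcome, we have $N^{N}\ge q^{n(n-1)/2}$, and hence
\[
N\log_2N\ge n(n-1)/2.
\]
If $N\le n^{2}$, this gives $N\ge n(n-1)/(4\log_2n)$. If $N>n^2$, the same bound is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
Let $p$ be the odd divisor in question and let $N$ be arbitrary. In a regular diagram of a spatial $K_N$, let $c_{ee'}$ be the sum of the signs of all crossings between the disjoint edges $e$ and $e'$. Then
\[
2\lk(C,C')=\sum_{e\subset C,\ e'\subset C'}C(e)\,C'(e')\,c_{ee'}.
\]
Since $p$ is odd, we can choose $t_{ee'}$ with $c_{ee'}+2t_{ee'}\equiv0\pmod p$. By (\ref{change}), all linking numbers in the resulting embedding are divisible by $p$. This embedding does not realize $A$.
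\end{proof}

\end{document}
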